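\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarksopen,bookmarksdepth=2]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Zpbar}{\overline{\mathbb Z}_p}
\newcommand{\uG}{\underline G}
\newcommand{\uT}{\underline T}
\newcommand{\Ghat}{\widehat G}
\newcommand{\Mhat}{\widehat M}
\newcommand{\That}{\widehat T}
\newcommand{\Wq}{\mathrm W^{?}}
\newcommand{\Wobv}{\mathrm W_{\mathrm{obv}}}
\newcommand{\Wexpl}{\mathrm W_{\mathrm{expl}}}
\newcommand{\Wadm}{\mathrm W_{\mathrm{adm}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Xreg}{X_{\mathrm{reg}}}
\newcommand{\Til}{\mathsf T}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}
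\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Generic Serre weights via tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gee, Herzig and Savitt that, for a
generic tame inertial $L$-parameter of an unramified group, the Serre weights
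predicted by Deligne--Lusztig theory are the same as those predicted by
explicit crystalline lifts. The proof uses neither Jantzen's generic
decomposition formula nor the Ye--Wang theorem on alcoves. It shows that
$4h$-genericity suffices, where $h$ is the Coxeter number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of~\cite{GHS}, which
compares two generalisations of the weight part of Serre's conjecture. We first
recall the theorem and what went into its original proof
(Sections~\ref{ss:recipes} and~\ref{ss:earlier}), and then outline the new
argument (Section~\ref{ss:this}).

\subsection{Two recipes for Serre weights}\label{ss:recipes}

Let $G$ be a connected reductive group over $\Zp$ with simply connected derived
group, connected centre and a local twisting element. The basic example is the
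restriction of scalars of $\GL_n$ from an unramified extension. To a tame
inertial $L$-parameter $\tau:I_{\Qp}\to\Ghat(\Fpbar)$ one wants to attach a set
of Serre weights, that is, of irreducible $\Fpbar$-representations of $G(\Fp)$.

Herzig's recipe~\cite{Her} reduces a Deligne--Lusztig representation $V(\tau)$
modulo~$p$ and reflects its Jordan--H\"older factors, giving a set $\Wq(\tau)$.
The recipe of Gee, Herzig and Savitt starts instead from the set $\Wobv(\tau)$ of
weights coming from crystalline lifts built out of characters. Closing this set
under an operation suggested by the Breuil--M\'ezard conjecture gives
$\cC(\Wobv(\tau))$, and allowing the same operation in Levi subgroups gives
$\Wexpl(\tau)$. The definitions are recalled in Section~\ref{ss:sets}.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $h$ be the largest Coxeter number of a simple factor of $G$ \textup(with
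$h=1$ for a torus\textup). If $\tau$ is $4h$-generic, then
\[\Wq(\tau)=\Wexpl(\tau)=\cC(\Wobv(\tau)).\]
\end{thm}

With ``sufficiently generic'' in place of ``$4h$-generic'' this is
\cite[Thm.~10.2.11]{GHS}.

\subsection{Earlier work}\label{ss:earlier}

The only earlier proof that we know is the one in~\cite{GHS}. It is organised
around the linkage order $\uparrow$ and has three substantial inputs: Jantzen's
generic decomposition formula~\cite{Jan81}, which first has to be extended to
reductive groups; the description of the composition factors of baby Verma
modules by Ye and Doty--Sullivan~\cite{Ye85,DS}; and the theorem of Ye and
Wang~\cite{Ye86,Wang} on chains of dominant alcoves, to which
\cite[App.~A]{GHS} is devoted. These are combined with adaptations of
\cite[Props.~5.7, 6.28, 9.1]{Her}, and with combinatorial lemmas on the
behaviour of $\uparrow$ under passage to Levi subgroups and under translation.

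Since then Le, Le Hung, Levin and Morra~\cite{LLHLM} have found the optimal
range for Jantzen's formula. Bhatt, Gee and Kisin~\cite[Prop.~6.4.6]{BGK},
building on~\cite{Her}, have compared Herzig's set with an explicit set arising
in their study of reductions of crystalline representations.

\subsection{This paper}\label{ss:this}

We use none of the three inputs above, and we do not use $\uparrow$. To a
dominant weight $\lambda$ we attach the set $S(\lambda)$ of points obtained
from $\lambda+\eta$ (where $\eta$ is the twisting element) by repeatedly
reflecting towards the origin. The proof rests on two further descriptions of
this set.
\begin{itemize}
\item $S(\lambda)$ is the union of the Weyl orbit of $\lambda+\eta$ and the sets
$S(\mu)$ for the lower composition factors $L(\mu)$ of the Weyl module
(Proposition~\ref{prop:weyl}).
\item $S(\lambda)$ is the support of the character of the tilting module of
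highest weight $\lambda+p\eta$, divided by the Steinberg character
(Proposition~\ref{prop:tilt}).
\end{itemize}
The first description matches the recursion that defines $\cC(\Wobv(\tau))$.
The second computes $\Wq(\tau)$ by a single inner product of characters,
because Herzig's reflection sends the socle of this tilting module to the Serre
weight $F(\lambda)$. Compatibility with Levi subgroups is immediate from the
definition of $S(\lambda)$, and compatibility with translation is Donkin's tensor
product formula. What we quote from modular representation theory is standard
material, listed in Section~\ref{ss:facts}.

Several of the individual steps are due to others. The sets $S(\lambda)$ are
lower intervals for the Bruhat order, or for the relation $\uparrow\uparrow$ that
\cite[App.~A]{GHS} traces to Andersen. In terms of $\uparrow$, the second
description is due to Ye, Doty--Sullivan and Sobaje~\cite{Ye85,DS,Sob1,Sob2}.
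Our proof that the support contains $S(\lambda)$ is the argument
of~\cite[\S3.2]{Sob1}, which is adapted from Ye; we obtain the opposite inclusion
by wall-crossing, and this is what removes the need for a theorem on chains. The
inner product~\eqref{eq:pairing} goes back at least to~\cite{Jan81}, and is also
the starting point of~\cite{LLHLM}. Lemma~\ref{lem:tensor} is essentially
in~\cite{Hum}. Lemma~\ref{lem:lang} is a weak form of a formula of Chastkofsky
and Jantzen~\cite{Cha,Jan81}, which we prove with the filtration
of Bendel--Nakano--Pillen~\cite{BNP}. Finally, the proof of
Lemma~\ref{lem:obv} and the way we use the sum formula follow
\cite[Props.~9.3.7, 10.2.8]{GHS}, and the use of Steinberg's tensor product
theorem in Proposition~\ref{prop:restrict} follows \cite[Prop.~9.1]{Her}.

\subsection{Notation and conventions}\label{ss:notation}

Our normalisations are those of~\cite[\S9]{GHS}. Fix a Borel subgroup and a
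maximal torus $T$ in it, and let $\uG\supset\uT$ be the geometric special
fibres of $G\supset T$. We write $X=X(\uT)=Y(\That)$, and $\Phi\supset\Phi^+
\supset\Delta$ for the roots, the positive roots and the simple roots. The Weyl
group is $W$, with longest element $w_0$. The relative Frobenius $\Fr$ of $\uG$
satisfies $\mu\circ\Fr=p\pi^{-1}\mu$ for $\mu\in X$, where $\pi$ is an
automorphism of finite order of the based root datum. A geometric Frobenius
element $\varphi$ of the absolute Galois group $\Gamma_{\Qp}$ acts on $X$ as
$\pi^{-1}$. The twisting element $\eta\in X$ satisfies $\pi\eta=\eta$ and
$\langle\eta,\alpha^\vee\rangle=1$ for $\alpha\in\Delta$.

The subsets $X_+$, $X_1$, $\Xreg$, $X^0$ of $X$ consist of the weights whose
pairings with all simple coroots lie in $[0,\infty)$, $[0,p-1]$, $[0,p-2]$,
$\{0\}$ respectively. For $x\in X\otimes\R$ set
\[
\|x\|=\sum_{\alpha\in\Phi^+}\langle x,\alpha^\vee\rangle,\qquad
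|x|=\max_{\alpha\in\Phi}\,\langle x,\alpha^\vee\rangle,\qquad
\dep(x)=\min_{\alpha\in\Phi}\,\dist(\langle x,\alpha^\vee\rangle,p\Z),
\]
with $|x|=0$ and $\dep(x)=\infty$ if $\Phi$ is empty. The seminorm $|\cdot|$ and
the depth $\dep$ are invariant under $W$ and $\pi$. The depth is also invariant
under translation by $pX$, and $\dep(x+y)\le\dep(x)+|y|$.

A \emph{hyperplane} always means one of the
$H_{\alpha,m}=\{x:\langle x,\alpha^\vee\rangle=mp\}$ with $\alpha\in\Phi$ and
$m\in\Z$. The reflections $s_H$ in the hyperplanes generate
$W_p=p\Z\Phi\rtimes W$, which permutes the alcoves simply transitively. Note that
our alcoves are \emph{not} shifted by $-\eta$. We write
$g\cdot\lambda=g(\lambda+\eta)-\eta$, and say that $\lambda$ is
\emph{$p$-regular} if $\dep(\lambda+\eta)>0$.

For $\lambda\in X_+$ we let $L(\lambda)$, $\nabla(\lambda)$, $\Til(\lambda)$ be the
simple, dual Weyl and indecomposable tilting $\uG$-modules of highest
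weight~$\lambda$, and we put $\St=L((p-1)\eta)$. The Weyl character of
$\lambda\in X$ is $\chi(\lambda)$, and $\uG_1$ is the kernel of $\Fr$. We write
$E^{(1)}$ for the usual Frobenius twist, which multiplies weights by $p$. Thus
the pullbacks of $L(\pi\nu)$ and $\nabla(\pi\nu)$ by $\Fr$ are $L(\nu)^{(1)}$ and
$\nabla(\nu)^{(1)}$. The Serre weights are the
$F(\lambda)=L(\lambda)|_{G(\Fp)}$ with $\lambda\in X_1$, and
$F(\lambda)\cong F(\lambda')$ if and only if $\lambda-\lambda'\in(p-\pi)X^0$
\cite[App., Prop.~1.3]{Her}. We write $\JH(E)$ for the set of Jordan--H\"older
factors of $E$ over $G(\Fp)$; a \emph{composition factor} is always one
over~$\uG$.

Throughout we fix an integer $h>|\eta|$ and \emph{assume that $p\ge2h$}. (The
least possible $h$ is the one in Theorem~\ref{thm:intro}, whose hypothesis
implies $p\ge 2h$.) We say that $\lambda\in X_+$ is \emph{bounded} if
$|\lambda+\eta|\le(p-1)h$. Every $\lambda\in X_1$ is bounded, as
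$|\lambda+\eta|\le p(h-1)$, and so is every dominant weight below a bounded one.

A \emph{Levi subgroup} $M$ means one given by a $\pi$-stable subset of $\Delta$.
It satisfies all of our assumptions with the same $\eta$ and $h$. Objects
attached to it carry a subscript or superscript $M$.

\section{Unramified groups}

\subsection{Tame inertial \texorpdfstring{$L$}{L}-parameters}\label{ss:param}

An inertial $L$-parameter is a homomorphism $\tau:I_{\Qp}\to\Ghat(\Fpbar)$ that
extends to an $L$-parameter $\Gamma_{\Qp}\to{}^LG(\Fpbar)$. We write $\cong$ for
$\Ghat(\Fpbar)$-conjugacy, and $\tau$ will always be tame.

Let $d\ge1$ be sufficiently divisible, so that in particular $(w\pi)^d=1$ for
all $w\in W$; nothing will depend on its choice. Let $\omega_d$ be the
fundamental character of niveau~$d$. For $(w,x)\in W\times X$ put
\[
A_w=p(w\pi)^{-1},\qquad N_w=\sum_{i=0}^{d-1}A_w^i,\qquad
\tau(w,x)=(N_wx)\circ\omega_d:I_{\Qp}\to\That(\Fpbar).
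\]
Note that $(A_w-1)N_w=p^d-1$.

Any $\tau$ has cyclic image of order prime to $p$, so $\tau\cong z\circ\omega_d$
for some $z\in X$. The point $\xi=z/(p^d-1)$ is well defined up to $X\rtimes W$.
As $\tau$ extends to an $L$-parameter, some $A_w$ fixes $\xi$ modulo $X$, and
then $\tau\cong\tau(w,(A_w-1)\xi)$.

\begin{defn}
We set $\dep(\tau)=\dep(p\xi)$ and
\[\Sigma(\tau)=\{x\in X:\tau\cong\tau(w,x)\text{ for some }w\in W\}.\]
As in~\cite[Def.~10.1.12]{GHS}, $\tau$ is \emph{$\delta$-generic} if some
$\mu\in\Sigma(\tau)$ satisfies
$\delta<\langle\mu+\eta,\alpha^\vee\rangle<p-\delta$ for all $\alpha\in\Phi^+$.
\end{defn}

The set $\Sigma(\tau)$ is $W$-stable, because conjugation by $W$ permutes the
$A_w$.

\begin{lem}\label{lem:depth}
If $x\in\Sigma(\tau)$, then $\dep(x)$ and $\dep(\tau)$ differ by at most
$|x|/(p-1)$. In particular:
\begin{enumerate}
\item if $\tau$ is $4h$-generic, then $\dep(\tau)>3h$;
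\item if $\dep(\tau)>3h$, then $\dep(x)>2h$ for all $x\in\Sigma(\tau)$ with
$|x|\le(p-1)h$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau\cong\tau(w,x)$ we may take $\xi=N_wx/(p^d-1)$, so that
$x=(w\pi)^{-1}(p\xi)-\xi$. Hence the two depths differ by at most $|\xi|$, and
$|x|\ge(p-1)|\xi|$. This gives the first claim and~(ii). For~(i), the weight
$\mu$ in the definition of $4h$-genericity has $\dep(\mu)>3h+1$ and
$|\mu|\le p-1$.
\end{proof}

\subsection{Definition of the weight sets}\label{ss:sets}

For $w\in W$ choose $g_w\in\uG$ such that $g_w^{-1}\Fr(g_w)$ represents $w$, and
let $T_w$ be the finite group $(g_w\uT g_w^{-1})^{\Fr}$. For $x\in X$ let
$\theta_{w,x}$ be the Teichm\"uller lift of the character
$t\mapsto x(g_w^{-1}tg_w)$ of $T_w$. The character group of $T_w$ is
$X/(A_w-1)X$, so
\begin{equation}\label{eq:congruence}
\theta_{w,x}=\theta_{w,y}\iff x-y\in(p-w\pi)X\iff\tau(w,x)=\tau(w,y).
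\end{equation}
Let $R(w,x)$ be the Deligne--Lusztig character attached to $\theta_{w,x}$, with
the sign that makes its degree positive.

The representation $V(\tau)$ is defined by Deligne--Lusztig duality. It is
$R(w,x)$ for any pair with $\tau\cong\tau(w,x)$ whose dual torus is maximally split
in the centraliser of the image of $\tau$; see \cite[Prop.~6.14]{Her} and
\cite[\S9.2]{GHS}. If $\dep(\tau)>0$, then no root of $\Ghat$ is trivial on
$\tau(w,x)$, so the connected centraliser is a torus and the last condition is
empty. In that case
\begin{equation}\label{eq:V}
V(\tau)=R(w,x)\quad\text{whenever }\tau\cong\tau(w,x).
\end{equation}

Herzig's reflection is the bijection $\mu\mapsto w_0\cdot(\mu-p\eta)$ of $\Xreg$.
Its inverse is
\[\lambda\mapsto\lambda^\dagger=(p-1)\eta+w_0(\lambda+\eta),\]
and $\dep(\lambda^\dagger+\eta)=\dep(\lambda+\eta)$.

An \emph{obvious crystalline lift} of $\tau$ is a crystalline $L$-parameter
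$\rho:\Gamma_{\Qp}\to{}^LG(\Zpbar)$ with $\overline\rho|_{I_{\Qp}}\cong\tau$ such that,
after conjugation, $\rho(\Gamma_{\Qp})$ normalises $\That$ and $\rho(I_{\Qp})$ lies
in $\That$. Its Hodge--Tate cocharacter at the identity embedding is
$\HT_1(\rho)\in X/W$.

\begin{defn}[{\cite[\S\S9.2--9.3]{GHS}}]\label{defn:sets}\leavevmode
\begin{enumerate}
\item $\Wq(\tau)=\{F(\lambda):\lambda\in\Xreg,\
F(\lambda^\dagger)\in\JH(\overline{V(\tau)})\}$.
\item $\Wobv(\tau)$ is the set of $F(\lambda)$, $\lambda\in X_1$, such that
$\HT_1(\rho)$ is the class of $\lambda+\eta$ for some obvious crystalline lift
$\rho$ of $\tau$.
\item $\cC(\Wobv(\tau))$ is the smallest set containing $\Wobv(\tau)$ which
contains $F(\lambda)$, $\lambda\in X_1$, whenever it meets
$\JH(\nabla(\lambda))$.\footnote{So the operation is iterated, as in
\cite[Def.~7.2.1]{GHS} and in the proof of \cite[Thm.~10.2.11]{GHS}.}
\item $\Wexpl(\tau)$ is, recursively, the smallest set containing $\Wobv(\tau)$
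with the following property. Suppose that a conjugate of $\tau$ factors through an
inertial $L$-parameter $\tau^M$ of a Levi subgroup $M$ (possibly $G$ itself),
that $\lambda\in X_1$, and that $w\in W$ makes $w\cdot\lambda$ dominant for $M$.
If $\Wexpl(\tau^M)$ meets $\JH_M(\nabla^M(w\cdot\lambda))$, then
$F(\lambda)\in\Wexpl(\tau)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:obv}
We have $\Wobv(\tau)=\{F(\lambda):\lambda\in X_1,\ \lambda+\eta\in\Sigma(\tau)\}$.
\end{lem}

\begin{proof}
Let $K/\Qp$ be unramified of degree $d$. A crystalline character
$\psi:\Gamma_K\to\That(\Zpbar)$ has Hodge--Tate cocharacters
$x_i=\HT_{\varphi^{-i}}(\psi)\in X$ for $i\in\Z/d$. Every tuple $(x_i)$ occurs, it
determines $\psi|_{I_{\Qp}}$, and
$\overline\psi|_{I_{\Qp}}=(\sum_{i=0}^{d-1} p^ix_i)\circ\omega_d$
(\cite[\S2.3]{Serre}, \cite[App.~B]{Con}). The tuple of
$\psi(\varphi(-)\varphi^{-1})$ is $(x_{i+1})$. If $\dot w\in N_{\Ghat}(\That)$ lifts $w$,
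then $\varphi\dot w^{-1}\in{}^LG$ acts on $X$ as $(w\pi)^{-1}$. Hence
$\psi|_{I_{\Qp}}$ extends to an $L$-parameter $\rho$ with
$\rho(\varphi)=\varphi\dot w^{-1}$ for some such $\dot w$ if and only if
$x_{i+1}=(w\pi)^{-1}x_i$ for all $i$. In this case $\rho$ is crystalline,
$\HT_1(\rho)$ is the class of $x_0$, and $\overline\rho|_{I_{\Qp}}=\tau(w,x_0)$.

Every pair $(w,x_0)$ arises in this way. So does every obvious crystalline lift
$\rho$ up to conjugation, with $\psi=\rho|_{\Gamma_K}$. The possible values of
$\HT_1(\rho)$ are therefore the elements of $\Sigma(\tau)/W$.
\end{proof}

\subsection{Standard results on representations}\label{ss:facts}

In (R1)--(R8) the references are to~\cite[Part~II]{Jan03}. Statements made there
for semisimple groups carry over to $\uG$ by restricting to the derived group and
keeping track of central characters.

\begin{enumerate}[label=(R\arabic*),leftmargin=*,itemsep=2pt]
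\item\label{R:brauer} (5.8, 5.9.) The $\chi(\lambda)=\ch\nabla(\lambda)$ for
$\lambda\in X_+$ form a basis of $\Z[X]^W$. For all $\lambda\in X$ we have
$\chi(w\cdot\lambda)=\sgn(w)\chi(\lambda)$ for $w\in W$, and
$\chi(\lambda)q=\sum_yq(y)\chi(\lambda+y)$ for $q=\sum_y q(y)e^y\in\Z[X]^W$.

\item\label{R:link} (6.17, 7.17.) The highest weights of the composition factors of
an indecomposable module lie in one orbit $W_p\cdot\lambda$. If $\lambda\in X_+$ is
$p$-regular, then $\ch L(\lambda)=\sum_{g\in W_p}a_g\chi(g\cdot\lambda)$ with
integers $a_g$ depending only on the alcove of $\lambda+\eta$.

\item\label{R:sum} (Jantzen's sum formula, 8.19.) For $\lambda\in X_+$ let
$D(\lambda)$ be the set of $\mu\ne\lambda$ such that $L(\mu)$ is a composition
factor of $\nabla(\lambda)$. There are integers $n_\mu>0$ with
\[
\sum_{\alpha\in\Phi^+}\ \sum_{0<mp<\langle\lambda+\eta,\alpha^\vee\rangle}
v_p(mp)\,\chi(s_{H_{\alpha,m}}\cdot\lambda)=\sum_{\mu\in D(\lambda)}n_\mu\ch L(\mu).
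\]

\item\label{R:steinberg} (3.16, 3.17, 3.19.) For $\lambda\in X_1$ and $\nu\in X_+$, the
socle of $L(\lambda)\otimes\nabla(\nu)^{(1)}$ is
$L(\lambda)\otimes L(\nu)^{(1)}\cong L(\lambda+p\nu)$. Moreover
$\St\otimes\nabla(\nu)^{(1)}\cong\nabla((p-1)\eta+p\nu)$.

\item\label{R:good} (4.16, 4.20, 4.21, E.6.) Tensor products and direct summands
preserve modules with a good filtration, and tilting modules. A tilting module with
highest weight $\lambda$ has $\Til(\lambda)$ as a summand. The
$\uG\times\uG$-module $\Fpbar[\uG]$ has an exhaustive ascending filtration with
quotients $\nabla(-w_0\nu)\boxtimes\nabla(\nu)$, $\nu\in X_+$.

\item\label{R:proj} (9.2, 10.2, 11.4.) The module $\St$ is tilting, and is projective
over $\uG_1\uT$. The character of a finite-dimensional projective
$\uG_1\uT$-module lies in $\ch\St\cdot\Z_{\ge0}[X]$.

\item\label{R:wall} (6.3, 7.11--7.13, E.11.) Let $\lambda$ be $p$-regular and let $H$
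be a wall of the alcove of $\lambda+\eta$. On modules whose composition factors have
highest weights in $W_p\cdot\lambda$ there is a wall-crossing functor, built from
tensor products and projections to summands. It preserves tilting modules, and
acts on characters by
$\chi(g\cdot\lambda)\mapsto\chi(g\cdot\lambda)+\chi(gs_H\cdot\lambda)$ for $g\in W_p$.

\item\label{R:donkin} (11.11, E.9; see also~\cite{Don}. This uses $p\ge2h-2$.) If
$\lambda\in\Xreg$, then the $\uG_1$-socle of $\Til(\lambda+p\eta)$ is the
$\uG$-module $L(\lambda^\dagger)$, and for $\nu\in X_+$ we have
\[\Til(\lambda+p\nu+p\eta)\cong\Til(\lambda+p\eta)\otimes\Til(\nu)^{(1)}.\]
Here $\Til(\nu)=L(\nu)$ if $|\nu+\eta|\le p$ (5.6).

\item\label{R:DL} The restriction of $\St$ to $G(\Fp)$ is projective, and is the
reduction of the Steinberg representation. The character $\mathrm{st}$ of the latter
satisfies $\mathrm{st}\cdot R(w,x)=\Ind_{T_w}^{G(\Fp)}\theta_{w,x}$
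\cite[Prop.~7.3]{DL}.
\end{enumerate}

\section{Weyl modules and tilting modules}

\subsection{Definition of \texorpdfstring{$S(\lambda)$}{S(lambda)}}\label{ss:S}

\begin{defn}
A subset $S\subset X$ is \emph{closed} if $s_Hy\in S$ whenever $y\in S$ and the
hyperplane $H$ meets the line segment $[0,y]$. For $\lambda\in X_+$ we let
$S(\lambda)$ be the smallest closed set containing $\lambda+\eta$.
\end{defn}

Closed sets are $W$-stable, as one sees by taking $H\ni0$. If $H_{\alpha,m}$ meets
$[0,y]$, then the reflection of $y$ in it lies between $y$ and $s_\alpha y$. So
$S(\lambda)$ is contained in the convex hull of the orbit $W(\lambda+\eta)$, as well as
in $W_p(\lambda+\eta)$. Hence
\begin{equation}\label{eq:basic}
y\le\lambda+\eta,\quad|y|\le|\lambda+\eta|,\quad\dep(y)=\dep(\lambda+\eta)
\qquad\text{for all }y\in S(\lambda).
\end{equation}
For $y$ in an alcove, whether $H$ meets $[0,y]$ depends only on that alcove. So if
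$\lambda$ is $p$-regular, then
\begin{equation}\label{eq:alcove}
S(\lambda)=\{g(\lambda+\eta):g\in\mathcal A\}
\end{equation}
for a set $\mathcal A\subset W_p$ depending only on the alcove of $\lambda+\eta$.

\subsection{Weyl modules}

\begin{prop}\label{prop:weyl}
If $\lambda\in X_+$ is $p$-regular, then
\[S(\lambda)=W(\lambda+\eta)\cup\bigcup_{\mu\in D(\lambda)}S(\mu).\]
\end{prop}

\begin{proof}
We use induction on $\|\lambda\|$. Let $H_1,\dots,H_k$ be the hyperplanes that
strictly separate $0$ from $\lambda+\eta$; these are the ones appearing
in~\ref{R:sum}. Let $\lambda_i$ be the dominant weight in $Ws_{H_i}\cdot\lambda$. The
set $W(\lambda+\eta)\cup\bigcup_iS(\lambda_i)$ is closed and is contained in
$S(\lambda)$, so it equals $S(\lambda)$. We must therefore show that
$\bigcup_iS(\lambda_i)=\bigcup_{\mu\in D(\lambda)}S(\mu)$.

The cosets $W,Ws_{H_1},\dots,Ws_{H_k}$ are distinct, since $g^{-1}(0)=mp\alpha$ for
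$g\in Ws_{H_{\alpha,m}}$. Hence the $\lambda_i$ are distinct, and $\lambda_i<\lambda$.
By~\eqref{eq:basic} the sets $S(\lambda_i)$ are distinct too. The sum formula reads
\[\sum_ic_i\ch\nabla(\lambda_i)=\sum_{\mu\in D(\lambda)}n_\mu\ch L(\mu)\]
with all $c_i$ and $n_\mu$ non-zero. By induction, $S(\mu)\subset S(\lambda_i)$
whenever $L(\mu)$ occurs in $\nabla(\lambda_i)$. In particular each $S(\mu)$ with
$\mu\in D(\lambda)$ lies in some $S(\lambda_i)$. Conversely, if $S(\lambda_i)$ is maximal
among $S(\lambda_1),\dots,S(\lambda_k)$, then $L(\lambda_i)$ occurs in no
$\nabla(\lambda_j)$ with $j\ne i$, and so $\lambda_i\in D(\lambda)$.
\end{proof}

\subsection{Tilting modules}

For $\lambda\in X_+$ put $Q(\lambda)=\Til(\lambda+p\eta)$. By~\ref{R:good} this is a
summand of $\St\otimes\Til(\lambda+\eta)$, so it is projective over both $\uG_1\uT$ and
$G(\Fp)$. By~\ref{R:proj} we can write
\[\ch Q(\lambda)=\ch\St\cdot q_\lambda,\qquad
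q_\lambda=\sum_yq_\lambda(y)e^y\in\Z_{\ge0}[X]^W.\]

\begin{prop}\label{prop:tilt}
Let $\lambda\in X_+$.
\begin{enumerate}
\item Every $y\in\supp q_\lambda$ lies in $W_p(\lambda+\eta)$ and satisfies
$|y|\le|\lambda+\eta|$.
\item We have $S(\lambda)\subset\supp q_\lambda$.
\item If $\lambda$ is $p$-regular, then $S(\lambda)=\supp q_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=\lambda+\eta$ and $q=q_\lambda$.

(i) Applying~\ref{R:proj} to a complement of $Q(\lambda)$ in $\St\otimes\Til(x)$, we see
that $\supp q$ consists of weights of $\Til(x)$. This gives the inequality. Let $q'$ be
the part of $q$ supported outside $W_px$; it is $W$-invariant. As
$W_px+p\eta=W_p(x+p\eta)$, it follows from~\ref{R:brauer} that $\ch\St\cdot q'$ is the
part of $\ch Q(\lambda)$ involving the $\chi(\mu)$ with
$\mu\notin W_p\cdot(\lambda+p\eta)$. This is zero by~\ref{R:link}, so $q'=0$.

(ii) Since $q(x)=1$, it is enough to show that $q(s_Hy)\ge q(y)$ whenever $H$ meets
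$[0,y]$. This is clear if $H$ contains $0$ or $y$. Otherwise, after conjugating by $W$,
we have $H=H_{\alpha,-m}$ with $\alpha\in\Delta$ and $m\ge1$, and $z=s_Hy$ satisfies
$\langle z,\alpha^\vee\rangle>-mp$. Choose $\gamma\in X$ with
$\langle\gamma,\alpha^\vee\rangle=m$ and $\langle\gamma,\beta^\vee\rangle=N\gg0$ for all
other $\beta\in\Delta$. Then $\gamma-\eta$ and $p\gamma+z-\eta$ are dominant.

By~\ref{R:steinberg}, $Q(\lambda)\otimes\nabla(\gamma-\eta)^{(1)}$ has character
$\chi(p\gamma-\eta)q$ and is a summand of $\nabla(p\gamma-\eta)\otimes\Til(x)$. It
therefore has a good filtration. By~\ref{R:brauer} the multiplicity of
$\nabla(p\gamma+z-\eta)$ in this filtration is
\[\sum_{w\in W}\sgn(w)\,q\bigl(wz+p(w\gamma-\gamma)\bigr).\]
If $w\notin\{1,s_\alpha\}$, then $w\gamma-\gamma$ tends to infinity with $N$, so the
corresponding term vanishes. As $s_\alpha z-mp\alpha=y$, we get $q(z)-q(y)\ge0$.

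(iii) We show that $\supp q\subset S(\lambda)$ by induction on $\|\lambda\|$. If $x$ lies
in the lowest dominant alcove, then $|x|<p$ and (i) gives $\supp q\subset Wx$. Otherwise
some wall $H$ of the alcove of $x$ separates it from the lowest alcove. Then
$\lambda'=s_H\cdot\lambda$ is dominant, $\lambda'<\lambda$, and
$S(\lambda')\subset S(\lambda)$. Define an involution of $W_px$, commuting with $W_p$,
by $(gx)^*=gs_Hx$. For each $y\in W_px$ exactly one hyperplane separates $y$ from $y^*$,
and the reflection in it exchanges them.

We claim that $S(\lambda)^*=S(\lambda)$; this is the lifting property of the Bruhat
order. The set $S'=\{y\in S(\lambda):y^*\in S(\lambda)\}$ contains $x$, so it suffices to
check that $S'$ is closed. Let $y\in S'$ and let $H'$ meet $[0,y]$. If $H'$ also meets
$[0,y^*]$, then both $s_{H'}y$ and $(s_{H'}y)^*=s_{H'}y^*$ lie in $S(\lambda)$. If not,
then $H'$ separates $y$ from $y^*$, so $s_{H'}y=y^*$. In either case $s_{H'}y\in S'$,
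which proves the claim.

Now apply to $Q(\lambda')$ the functor of~\ref{R:wall} for the wall $H+p\eta$. The
result $P$ is tilting, and is projective over $\uG_1\uT$. Since translation by $p\eta$
normalises $W_p$, the functor sends $\chi((p-1)\eta+y)$ to
$\chi((p-1)\eta+y)+\chi((p-1)\eta+y^*)$ for all $y\in W_px$. So by~\ref{R:brauer},
\[\ch P=\ch\St\cdot\sum_yq_{\lambda'}(y)\,(e^y+e^{y^*}).\]
The support of the sum contains $x$, and lies in $S(\lambda)$ by induction and the claim.
By~\eqref{eq:basic}, $P$ has highest weight $\lambda+p\eta$, so $Q(\lambda)$ is a summand of
$P$. Applying~\ref{R:proj} to a complement gives $\supp q\subset S(\lambda)$.
\end{proof}

\begin{cor}\label{cor:translate}
Let $\lambda\in X_1$ be $p$-regular, let $\nu\in X_+$ satisfy $|\nu|\le h$, and let
$\Omega$ be the set of weights of $L(\nu)$. Then $S(\lambda+p\nu)=S(\lambda)+p\Omega$.
\end{cor}

\begin{proof}
We have $\lambda\in\Xreg$ and $|\nu+\eta|<p$, so
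$q_{\lambda+p\nu}=q_\lambda\cdot\ch L(\nu)^{(1)}$ by~\ref{R:donkin}. Now take supports.
\end{proof}

\section{Comparison of the weight sets}

\subsection{Restriction to \texorpdfstring{$G(\Fp)$}{G(Fp)}}

\begin{lem}\label{lem:tensor}
Let $\lambda\in X_+$, and let $E$ be a finite-dimensional $\uG$-module whose weights
$\varepsilon$ satisfy $|\varepsilon|\le h$.
\begin{enumerate}
\item If $L(\mu)$ is a composition factor of $L(\lambda)\otimes E$, then
$\dep(\mu+\eta)\le\dep(\lambda+\eta)+h$.
\item If $\dep(\lambda+\eta)>h$, then the points $\lambda+\varepsilon+\eta$ lie in the alcove of
$\lambda+\eta$, and the composition factors of $L(\lambda)\otimes E$ are exactly the
$L(\lambda+\varepsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $L(\lambda)\otimes E$ is contained in $\nabla(\lambda)\otimes E$, which has character
$\sum_\varepsilon\dim E_\varepsilon\,\chi(\lambda+\varepsilon)$. So (i) follows
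from~\ref{R:link}. The first claim in (ii) is clear. For the second, \ref{R:brauer},
\ref{R:link} and the $W$-invariance of $\ch E$ give
\[
\ch(L(\lambda)\otimes E)
=\sum_{\varepsilon}\dim E_\varepsilon\sum_ga_g\,\chi(g\cdot(\lambda+\varepsilon))
=\sum_\varepsilon\dim E_\varepsilon\,\ch L(\lambda+\varepsilon).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lang}
Let $\kappa\in X_1$ satisfy $\dep(\kappa+\eta)>2h$, and write $\kappa=\mu^\dagger$ with
$\mu\in\Xreg$.
\begin{enumerate}
\item If $\lambda$ is bounded and $F(\kappa)\in\JH(L(\lambda))$, then
$\dep(\lambda+\eta)>h$.
\item $Q(\mu)|_{G(\Fp)}$ is a direct sum of copies of the projective cover of $F(\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $G(\Fp)$ the module $Q=Q(\mu)$ is projective, hence injective, and it contains
$F(\kappa)$ by~\ref{R:donkin}. So both parts follow from this claim: if $\lambda$ is
bounded and $\Hom_{G(\Fp)}(L(\lambda),Q)\ne0$, then $\dep(\lambda+\eta)>h$, and if in
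addition $\lambda\in X_1$, then $F(\lambda)\cong F(\kappa)$.

By Frobenius reciprocity there is a non-zero $\uG$-map
$L(\lambda)\to Q\otimes\Fpbar[\uG/G(\Fp)]$. The Lang map identifies $\uG/G(\Fp)$ with
$\uG$, on which $g$ acts by $u\mapsto gu\,\Fr(g)^{-1}$. By~\ref{R:good},
$\Fpbar[\uG/G(\Fp)]$ is therefore filtered by the modules
$\nabla(-w_0\pi\nu)\otimes\nabla(\nu)^{(1)}$ with $\nu\in X_+$. For some $\nu$ we obtain a
non-zero $\uG$-map
\[L(\lambda)\otimes E\to Q\otimes\nabla(\nu)^{(1)},\]
where $E=\nabla(-w_0\pi\nu)^*$ has highest weight $\pi\nu$. The target has $\uG_1$-socle
$L(\kappa)\otimes\nabla(\nu)^{(1)}$ by~\ref{R:donkin}, hence $\uG$-socle $L(\kappa+p\nu)$
by~\ref{R:steinberg}. So $L(\kappa+p\nu)$ is a composition factor of $L(\lambda)\otimes E$.

It follows that $p|\nu|\le|\kappa+p\nu|\le|\lambda|+|\nu|$, so that $|\nu|\le h$.
Lemma~\ref{lem:tensor}(i) now gives $\dep(\lambda+\eta)\ge\dep(\kappa+\eta)-h>h$. By
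Lemma~\ref{lem:tensor}(ii) we have $\kappa+p\nu=\lambda+\varepsilon$ for a weight
$\varepsilon$ of $E$, and this lies in $X_1$ if $\lambda$ does. In that case $\nu\in X^0$ and
$\varepsilon=\pi\nu$, so $\lambda-\kappa\in(p-\pi)X^0$.
\end{proof}

\subsection{Admissible weights}

From now on we assume that $\dep(\tau)>3h$.

\begin{defn}
A bounded weight $\lambda$ is \emph{admissible} for $\tau$ if $S(\lambda)$ meets
$\Sigma(\tau)$. We set
$\Wadm(\tau)=\{F(\lambda):\lambda\in X_1\text{ is admissible}\}$.
\end{defn}

For $\lambda\in X_1$, admissibility depends only on $F(\lambda)$. Indeed, if
$\zeta\in(p-\pi)X^0$, then $S(\lambda+\zeta)=S(\lambda)+\zeta$, while
$\Sigma(\tau)+\zeta=\Sigma(\tau)$ by~\eqref{eq:congruence}. Note also that by
Lemma~\ref{lem:depth}(ii) and~\eqref{eq:basic},
\begin{equation}\label{eq:deep}
\dep(\lambda+\eta)>2h\quad\text{for every admissible }\lambda.
\end{equation}

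\begin{prop}\label{prop:herzig}
We have $\Wq(\tau)=\Wadm(\tau)$.
\end{prop}

\begin{proof}
Let $\lambda\in\Xreg$, and let $(w,x)$ be any pair with $\tau\cong\tau(w,x)$. Let $\tilde q$ be the
virtual Brauer character of $G(\Fp)$ defined by $q_\lambda$, extended by zero. Its
restriction to $T_w$ is $\sum_yq_\lambda(y)\theta_{w,y}$, and the lift to characteristic
zero of the projective module $Q(\lambda)|_{G(\Fp)}$ has character
$\mathrm{st}\cdot\tilde q$. As $\mathrm{st}$ is integer-valued, \eqref{eq:V}, \ref{R:DL}
and~\eqref{eq:congruence} give
\begin{equation}\label{eq:pairing}
\begin{split}
\dim\Hom_{G(\Fp)}(Q(\lambda),\overline{V(\tau)})
&=\langle\mathrm{st}\cdot\tilde q,R(w,x)\rangle_{G(\Fp)}\\
&=\langle\tilde q,\theta_{w,x}\rangle_{T_w}
=\sum_{y\in x+(p-w\pi)X}q_\lambda(y).
\end{split}
\end{equation}

Suppose that $F(\lambda^\dagger)\in\JH(\overline{V(\tau)})$. The injective module
$Q(\lambda)|_{G(\Fp)}$ contains $F(\lambda^\dagger)$, so it has the projective cover of
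$F(\lambda^\dagger)$ as a summand. Thus~\eqref{eq:pairing} is non-zero, and $\supp q_\lambda$ meets
$\Sigma(\tau)$. By Proposition~\ref{prop:tilt}(i) and Lemma~\ref{lem:depth}(ii), $\lambda$ is
$p$-regular. It is then admissible by Proposition~\ref{prop:tilt}(iii).

Conversely, let $\lambda\in X_1$ be admissible. By~\eqref{eq:deep} we have $\lambda\in\Xreg$
and $\dep(\lambda^\dagger+\eta)>2h$. Choose $(w,x)$ with $x\in S(\lambda)$. Then
\eqref{eq:pairing} is non-zero by Proposition~\ref{prop:tilt}(ii), so
$F(\lambda^\dagger)\in\JH(\overline{V(\tau)})$ by Lemma~\ref{lem:lang}(ii).
\end{proof}

\begin{prop}\label{prop:restrict}
A bounded weight $\lambda$ is admissible if and only if $\Wadm(\tau)$ meets
$\JH(L(\lambda))$. In this case there is an admissible $\kappa\in X_1$ with
$F(\kappa)\in\JH(L(\lambda))$ and $\|\kappa\|\le\|\lambda\|$.
\end{prop}

\begin{proof}
By~\eqref{eq:deep} and Lemma~\ref{lem:lang}(i), either condition implies
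$\dep(\lambda+\eta)>h$, so we may assume this. Write $\lambda=\lambda_0+p\nu$ with
$\lambda_0\in X_1$ and $\nu\in X_+$. Then $|\nu|\le h$. Let $\Omega$ be the set of weights of
$L(\nu)$. Over $G(\Fp)$ we have $L(\lambda)\cong L(\lambda_0)\otimes L(\pi\nu)$
by~\ref{R:steinberg}, so Lemma~\ref{lem:tensor}(ii) gives
\[\JH(L(\lambda))=\{F(\kappa):\kappa\in\lambda_0+\pi\Omega\}.\]
All these $\kappa$ lie in $X_1$ and satisfy $\|\kappa\|\le\|\lambda_0\|+\|\nu\|\le\|\lambda\|$.
Since $\pi\Omega$ is $W$-stable, \eqref{eq:alcove} and Corollary~\ref{cor:translate} show
respectively that
\[
\bigcup_{\kappa\in\lambda_0+\pi\Omega}S(\kappa)=S(\lambda_0)+\pi\Omega,\qquad
S(\lambda)=S(\lambda_0)+p\Omega.
\]
For each $w\in W$ these two sets have the same image in $X/(p-w\pi)X$, because
$w\pi\Omega=\pi\Omega$. By~\eqref{eq:congruence}, one of them meets $\Sigma(\tau)$ if and only
if the other does.
\end{proof}

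\subsection{The main result}

\begin{thm}\label{thm:main}
If $\dep(\tau)>3h$, and in particular if $\tau$ is $4h$-generic, then
\[\Wq(\tau)=\Wexpl(\tau)=\cC(\Wobv(\tau)).\]
\end{thm}

\begin{proof}
A $4h$-generic $\tau$ has $\dep(\tau)>3h$ by Lemma~\ref{lem:depth}(i). Taking $M=G$ in
Definition~\ref{defn:sets}(iv) shows that $\cC(\Wobv(\tau))\subset\Wexpl(\tau)$. In view of
Proposition~\ref{prop:herzig}, it remains to prove that
\[\Wexpl(\tau)\subset\Wadm(\tau)\subset\cC(\Wobv(\tau)).\]

We prove the first inclusion by induction on $\#\Delta$, keeping $h$ fixed. We have
$\Wobv(\tau)\subset\Wadm(\tau)$ by Lemma~\ref{lem:obv}. Let $M$, $\tau^M$, $\lambda$, $w$ be as in
Definition~\ref{defn:sets}(iv). Directly from the definitions,
\[
\dep_M(\tau^M)\ge\dep(\tau),\qquad\Sigma_M(\tau^M)\subset\Sigma(\tau),\qquad
S_M(w\cdot\lambda)\subset S(\lambda).
\]
(For the last, $S(\lambda)$ contains $w(\lambda+\eta)$ and is closed for $M$.) Also
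$w\cdot\lambda$ is bounded for $M$, as $|w(\lambda+\eta)|_M\le|\lambda+\eta|$. If $M\ne G$, then
$\Wexpl(\tau^M)\subset\Wadm(\tau^M)$ by induction. By the minimality of $\Wexpl(\tau)$ it is thus
enough to show, for every $M$ including $G$, that $\lambda$ is admissible if
$\Wadm(\tau^M)$ meets $\JH_M(\nabla^M(w\cdot\lambda))$.

In that case Proposition~\ref{prop:restrict} for $M$ shows that $\nabla^M(w\cdot\lambda)$ has a
composition factor $L^M(\mu)$ with $\mu$ admissible for $\tau^M$. By~\eqref{eq:deep}
and~\ref{R:link}, $w\cdot\lambda$ is $p$-regular for $M$. Proposition~\ref{prop:weyl} then gives
$S_M(\mu)\subset S_M(w\cdot\lambda)\subset S(\lambda)$, so $S(\lambda)$ meets $\Sigma(\tau)$.

For the second inclusion, let $\lambda\in X_1$ be admissible. We show that
$F(\lambda)\in\cC(\Wobv(\tau))$ by induction on $\|\lambda\|$. If
$\lambda+\eta\in\Sigma(\tau)$, this follows from Lemma~\ref{lem:obv}. Otherwise the
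$W$-stable set $\Sigma(\tau)$ misses the orbit $W(\lambda+\eta)$, so by~\eqref{eq:deep} and
Proposition~\ref{prop:weyl} some $\mu\in D(\lambda)$ is admissible.
Proposition~\ref{prop:restrict} provides an admissible $\kappa\in X_1$ with
\[F(\kappa)\in\JH(L(\mu))\subset\JH(\nabla(\lambda)),\qquad
\|\kappa\|\le\|\mu\|<\|\lambda\|.\]
By induction $F(\kappa)$ lies in $\cC(\Wobv(\tau))$, and hence so does $F(\lambda)$.
\end{proof}

\begin{rem}
To deduce Theorem~\ref{thm:intro}, take $h=|\eta|+1$. Our standing assumption $p\ge2h$ then
holds automatically: it is trivial for a torus, and otherwise the existence of a
$4h$-generic parameter forces $p>8h$. For $\GL_n$ over any unramified extension of $\Qp$ the
hypothesis is that $\tau$ is $4n$-generic. We do not claim that this constant is optimal.
\end{rem}

\end{document}
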